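\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Sph}{\mathbb S}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\eps}{\varepsilon}

\title{Greedy Routing in Sequentially Grown Nearest-Neighbor Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Insert $n$ independent uniform points of the sphere $\Sph^d$ one at a time, and join each to its $M$ nearest predecessors. This is the navigable small world (NSW) graph. Experiments have suggested since 2011 that greedy routing in it needs logarithmically many hops, but this had been proved only for a different linking rule on the line. We prove that for every fixed $d\ge1$ and every large constant $M$, greedy routing between two random vertices succeeds within $C_d\log n$ hops with probability at least $1-1/M$. This settles a conjecture of Ponomarenko and its proposed extension to all dimensions. For $\log\log n\ll d\ll\log n/\log\log n$ and $M=\lceil\lambda^d\rceil$ we find a sharp transition. Routing takes $(1+o(1))\frac{\lambda^2-1}{\lambda^2-2}\log n$ hops if $\lambda>\sqrt2$, and no polylogarithmic number of hops suffices if $1<\lambda<\sqrt2$. Both results come from deciding whether geometric progress alone leads the path to older vertices.
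\end{abstract}

\section{Introduction}

Milgram's experiment \cite{M67} showed that people can find short chains of acquaintances from local information. Kleinberg \cite{K00} reproduced this effect on a grid whose long links follow a specific distance distribution. His model leaves open how a network would acquire such links.

One proposed answer is growth. In the \emph{navigable small world} (NSW) graph \cite{PMLK11,MPLK14,MP16}, points arrive in random order and each links to its $M$ nearest predecessors. Links created early are long, because few points were present. This construction is the basis of the widely used HNSW index for nearest-neighbor search \cite{MY20}. Its inventors observed that \emph{greedy routing}, which always moves to the neighbor closest to the target, takes about $\log n$ hops.

Ponomarenko \cite{P26} recently analyzed a variant on the line, in which each point links to its nearest predecessor on the left and on the right. He showed:
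\begin{itemize}
\item The greedy path consists of the records of the insertion order.
\item Between the two ends of the line it has $(2+o(1))\log n$ hops.
\end{itemize}
The description by records fails for the $M$-nearest rule, even in one dimension. He conjectured a logarithmic bound for that rule on the circle, and expected it to hold in all dimensions.

We approach the conjecture through an idea of Chiu, Kaufmann, Lakis and Schaller \cite{CKLS26}. They studied geometric inhomogeneous random graphs (GIRGs), whose vertices carry weights. They showed that a router that sees only positions still climbs to heavy vertices, because the longest edges of a vertex tend to end in heavy vertices. In the NSW graph, age plays the role of the hidden weight. The bias towards old vertices is much weaker, however, and in high dimension it can be reversed.

\paragraph*{Our contributions}
We prove the following for the NSW graph on $\Sph^d$.
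\begin{itemize}
\item For fixed $d\ge1$ and large constant $M$, greedy routing succeeds within $C_d\log n$ hops with probability at least $1-1/M$. The constant does not depend on $M$, as the conjecture requires.
\item For $\log\log n\ll d\ll\log n/\log\log n$ and $M$ exponential in $d$, the threshold for navigability is $M=2^{d/2+o(d)}$. Above it we determine the leading constant of the hop count.
\end{itemize}
A successful path has two phases.
\begin{enumerate}
\item \textbf{First phase: ascent to old vertices.} The insertion time falls by a constant factor per hop on average.
\item \textbf{Second phase: approach to the target.} The remaining distance falls geometrically.
\end{enumerate}
As in the conjecture, points link to their exact nearest predecessors. We do not analyze indexes that find these predecessors by an approximate search, or spaces with a boundary.

\subsection{Related Works}

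\paragraph*{Routing with hidden weights}
The two phases were observed in simulations of scale-free networks \cite{BKC09}, and are known as zoom-out and zoom-in in the NSW literature \cite{MY20}. Bringmann et al.\ \cite{BKLMM22} introduced a layer technique to establish them for weight-aware routing in GIRGs. Chiu et al.\ \cite{CKLS26} adapted it to routing by position alone. We take from these two papers the plan of combining local neighbor estimates with layers.

\paragraph*{Graph-based nearest-neighbor search}
Bhamidi et al.\ \cite{BDSS26} prove a logarithmic expected hop count in fixed dimension for an explicit hierarchy of cone graphs. Their search starts in the top layer, so it has no first phase. Laarhoven \cite{L18} and Prokhorenkova and Shekhovtsov \cite{PS20} analyze static proximity graphs on the sphere. Lu \cite{Lu26} shows that degree $2^{d/2+o(d)}$ is the threshold for finding the nearest neighbor of an external query from every entry, when $\sqrt{\log n}\ll d\ll\log n$. That threshold comes from local minima next to the query. Ours has the same value but a different cause: the target is a vertex, and the path is slow while it is still far away.

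\paragraph*{On-line nearest-neighbor graphs}
For $M=1$ the graph is a tree whose structure is well studied, see for example \cite{Pen05,LM21}. Those works do not treat greedy routing.

\section{Preliminaries}

Logarithms are natural unless a base is shown, and a.a.s.\ means with probability tending to $1$ as $n\to\infty$.

\subsection{Navigable Small World Graphs}

\emph{Geometric space:} We use the unit sphere $\Sph^d$ with geodesic distance $|x-y|$ and open balls $B(x,\rho)$. Volume is scaled so that a ball has volume $V(\rho)=d\int_0^\rho\sin^{d-1}u\,du$. The ratio $V(\rho)/\rho^d$ is nonincreasing and at most $1$, and $V(\rho)/\rho$ is nondecreasing on $(0,\pi/2]$. For $\rho\le1$ we have $\rho V'(\rho)/V(\rho)=(1+O(\rho^2))d$, uniformly in $d$.

\emph{Vertices:} There are $n$ vertices with independent uniform positions $x_v$, inserted one after another. The source $s$ and the target $t$ are a uniformly random pair of distinct vertices.

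\emph{Edges:} A vertex $v$ is joined to an older vertex $u$ exactly when $B(x_v,|x_u-x_v|)$ contains fewer than $M$ vertices older than $v$. Edges are undirected.

\emph{Poisson version:} Take a Poisson process of points $(x,\tau)\in\Sph^d\times(0,\infty)$ whose intensity $\mu$ is volume times length. Put $T=(n-n^{2/3})/V(\pi)$. The vertices of $G_T$ are the points with time $\tau\le T$, together with two further independent uniform points $s,t$ of $\Sph^d\times(0,T]$. They are inserted in order of time.

\emph{Ranges:} Put $\tau(\rho)=M/V(\rho)$. The \emph{range} $r_v$ of $v=(x_v,\tau_v)$ is defined by $\tau(r_v)=\tau_v$, with $r_v=\pi$ if $\tau_v<\tau(\pi)$. It is the typical length of the longest edges at $v$. Every vertex has $r_v\ge r_*$, where $\tau(r_*)=T$. Note that $r_*\ge(M/T)^{1/d}$.

\subsection{Properties of the Model}

We often use Mecke's formula \cite{LP17}. It states that the expected sum of a nonnegative function over $k$-tuples of distinct Poisson points is the $\mu^k$-integral of its expectation with the $k$ points added to the process.

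Write $D_x=|x-x_t|$ and $D_v=D_{x_v}$. The \emph{progress} from $x$ to $y$ is $D_x-D_y$.

\begin{lemma}\label{lem:geo}
Let $D=D_x$ and $\rho\le\xi\min\{D,\pi-D\}$, where $\xi\le1/50$.
\begin{enumerate}
\item[(i)] For fixed $d$ and $0<\eps<1/2$, the points of $B(x,\rho)$ with progress at least $(1-\eps)\rho$ have volume $\Theta(\eps^{(d+1)/2}\rho^d)$.
\item[(ii)] For $d\ge2$, let $f(\rho,h)\,dh$ be the volume of the points of $B(x,\rho)$ with progress in $[h,h+dh]$. Uniformly in $d$ and $0<h<\rho'<\rho$,
\[
\frac{f(\rho',h)}{f(\rho,h)}=\Big(\frac{\rho'^2-h^2}{\rho^2-h^2}\Big)^{(1+O(\xi^2))(d-1)/2}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For $d=1$, (i) is clear, so let $d\ge2$. The points with progress $h$ form a $(d-1)$-sphere. By the law of cosines, $B(x,\rho)$ meets it in a cap whose angular radius $\phi=O(\xi)$ satisfies
\[
1-\cos\phi=\frac{\cos h-\cos\rho}{\sin D\,\sin(D-h)}.
\]
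Up to a factor depending only on $d$, we get $f(\rho,h)=\sin^{d-1}(D-h)\,I(\phi)$ with $I(\phi)=\int_0^\phi\sin^{d-2}u\,du$. For fixed $d$ this is $\Theta((\rho^2-h^2)^{(d-1)/2})$, and (i) follows by integration.

The quantity $(d-1)I(\phi)/\sin^{d-1}\phi$ lies between $1$ and $1/\cos\phi$. Hence the derivative of $\log I$ with respect to $\log\phi$ is $(1+O(\xi^2))(d-1)$. For fixed $h$, the derivative of $\log\phi$ with respect to $\log(\rho^2-h^2)$ is $(1+O(\xi^2))/2$. This gives (ii).
\end{proof}

\subsection{Greedy Routing}

\emph{Greedy routing protocol:} From $v$, move to the neighbor closest to $x_t$ if it is closer than $v$, and stop otherwise. Let $h(v)$ be the progress of this hop, with $h(v)=0$ if the protocol stops. Routing succeeds if it reaches $t$. The protocol does not see insertion times; in \cite{CKLS26} it is called geometric routing. Along a greedy path $v_0,v_1,\dots$ we write $x_i,\tau_i,r_i,D_i,h_i$ for the quantities at $v_i$, and $\ell_i=|x_i-x_{i+1}|$.

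\begin{conjecture}[{Ponomarenko \cite[Section 6]{P26}}]
Let $d=1$. For every $\eps>0$ there are $M_0(\eps)$ and $C(\eps)$ such that, for all $M\ge M_0(\eps)$ and all large $n$, greedy routing reaches $t$ within $C(\eps)\log n$ hops with probability at least $1-\eps$.
\end{conjecture}

The next lemma lets us work in $G_T$.

\begin{lemma}\label{lem:poisson}
Let $M,k=n^{o(1)}$. The $n$-vertex model and $G_T$ can be coupled so that a.a.s.\ greedy routing behaves identically in both for the first $k$ hops.
\end{lemma}
\begin{proof}
Let $T'$ be the time of the $(n-1)$-th Poisson point. A.a.s.\ $T<T'<T^+:=(n+n^{2/3})/V(\pi)$. The points before $T'$, together with $s$ and $t$ at uniform times in $(0,T')$, form the $n$-vertex model. These two times can be coupled to agree a.a.s.\ with those in $G_T$. Then $G_T$ is an induced subgraph.

By Chernoff and union bounds, a.a.s.\ every edge $uv$ created before $T^+$ has $\max\{\tau_u,\tau_v\}V(|x_u-x_v|)\le2M+\log^2n$. Given $G_T$, the expected number of points with time in $(T,T^+)$ that are this close to one of the first $k+1$ path vertices is $O(k(M+\log^2n)n^{-1/3})=o(1)$.
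\end{proof}

\section{Results}

\subsection{Greedy Routing in NSW Graphs}

\subsubsection*{The role of $M$:}
The older neighbors of $v$ lie within distance about $r_v$. Its younger neighbors lie within their own, smaller ranges. If $M$ is large compared with $d$, some older neighbor makes progress close to $r_v$, and much younger vertices cannot compete. In high dimension the range depends only weakly on time, so they can.

\subsubsection*{Main results:}

\begin{theorem}\label{thm:main}
For every $d\ge1$ there are constants $C_d$ and $M_d$ with the following property. For all $M\ge M_d$ and $n\ge n_0(d,M)$, greedy routing reaches $t$ within $C_d\log n$ hops with probability at least $1-1/M$.
\end{theorem}

The case $d=1$ proves the conjecture, with a constant that does not depend on $\eps$ either. The order $\log n$ is optimal.

\begin{proposition}\label{prop:lower}
In the setting of Theorem~\ref{thm:main} there is $c_d>0$ such that, with probability at least $1-1/M$, greedy routing does not reach $t$ within $c_d\log n/\log M$ hops. A.a.s.\ all degrees are $O(M\log n)$.
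\end{proposition}

For constant $M$, routing thus takes $\Theta(\log n)$ hops and $O(\log^2n)$ distance evaluations with probability at least $1-3/M$. The next theorem shows how large $M$ must be in high dimension.

\begin{theorem}\label{thm:threshold}
Fix $\lambda>1$. Let $d=\omega(\log\log n)$, $d=o(\log n/\log\log n)$ and $M=\lceil\lambda^d\rceil$.
\begin{enumerate}
\item[(i)] If $\lambda>\sqrt2$, then a.a.s.\ greedy routing succeeds, and its number of hops is
\[
(1+o(1))\,\frac{\lambda^2-1}{\lambda^2-2}\,\log n .
\]
\item[(ii)] If $\lambda<\sqrt2$, there is $c=c(\lambda)>0$ such that a.a.s.\ greedy routing does not reach $t$ within $\min\{e^{cd},n^{1/(2d)}\}=(\log n)^{\omega(1)}$ hops.
\end{enumerate}
\end{theorem}

\subsection{Typical Trajectory}

This subsection is informal and is not used in the proofs.

\subsubsection{Typical Trajectory in an NSW Graph}

\paragraph*{First phase: implicit growth of the range.}
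The protocol chooses by position. If it chooses an older neighbor, that neighbor's time is roughly uniform on $(0,\tau_v)$, and the range grows by a constant factor. In the setting of Theorem~\ref{thm:threshold}, the ratio $u=\tau_{i+1}/\tau_i$ has density roughly proportional to $\min\{1,u^{-\lambda^2}\}$. The mean of $-\log u$ is then $(\lambda^2-2)/(\lambda^2-1)$, which explains both the threshold and the constant.

\paragraph*{Second phase: geometric decay of the distance.}
Once $r_v$ is comparable to $D_v$, a hop covers a constant fraction of the remaining distance. Both ends of so long an edge have a large range, so the next hop does the same.

\subsubsection{Comparison with the Trajectory in a GIRG}
In \cite{CKLS26} each hop of the first phase raises the weight to a power. The error probabilities of the layers are summable, so one union bound excludes all errors. In the NSW graph all scales look alike. For constant $M$, an atypical region occurs with the same small probability at every scale. We must therefore let the path fall back to young vertices and bound the cost of its recovery.

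\subsection{Proof Overview}

We now prove Theorem~\ref{thm:main} from lemmas established in Appendices~\ref{app:local} and~\ref{app:layers}. Appendix~\ref{app:layers} also proves Proposition~\ref{prop:lower}, and Appendix~\ref{app:high} proves Theorem~\ref{thm:threshold}.

Until Appendix~\ref{app:high}, $d$ is fixed, $c,C>0$ denote constants depending only on $d$, $M$ is large in terms of $d$, and $n$ is large in terms of $M$. We condition on $s$ and $t$ and assume $M^{-2}\le D_s\le\pi-M^{-2}$, which fails with probability $O(M^{-2})$.

\subsubsection{Layers and Chains}

Put $\sigma_j=M^jr_*/2$ and $W_j=M^3\sigma_j$. There is a \emph{layer} $j\ge0$ whenever $\sigma_j\le\pi$. Let $\lev(\rho)$ be the $j$ with $\sigma_j\le\rho<\sigma_{j+1}$, and $0$ if $\rho<\sigma_0$.

A layer with $\sigma_j\le M^{-6}$ is divided into the Voronoi cells of a maximal $W_j$-separated set of centers. We call these cells \emph{ordinary}. Section~\ref{sec:local} classifies them as good or bad. Each of the at most seven other layers consists of one cell, which is declared bad. Let $Q_j(x)$ be the cell of layer $j$ containing $x$.

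An ordinary cell of layer $j$ is \emph{anchored} if its center is within $2\sigma_{j+10}$ of $x_s$ or $x_t$. It \emph{follows} a cell of layer $j'$ if $j\ge j'-3$ and their centers are within $\sigma_{j+10}$ of each other. A \emph{chain} is a sequence of distinct bad ordinary cells in which exactly the first is anchored and every other cell follows the previous one. Let $Y$ be the number of cells in which a chain ends.

\begin{lemma}[Trajectory lemma]\label{lem:traj}
If no chain ends in layer $0$, then the greedy path reaches a vertex with $D_v<400r_*$ within $C\log n+CM^8(Y+1)$ hops.
\end{lemma}

\begin{lemma}[Chains are rare]\label{lem:chains}
We have $\E Y\le CM^{-12}\log n$. The probability that a chain ends in layer $0$ is at most $CM^{-12}$.
\end{lemma}

\subsubsection{Local Estimates for Neighbors}\label{sec:local}

Put $\gamma=M^{-4/(2\max\{d,2\}+5)}$. This choice gives
\begin{equation}\label{eq:gamma}
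\gamma^2M\ge M^{1/9},\qquad \gamma^{(d+1)/2}M\ge M^{c},\qquad \gamma^{(d+3)/2}M=M^{-1/(2d+5)}\ \text{ if }d\ge2 .
\end{equation}
Let $L=\lceil A\log M\rceil$, where $A=A(d)$ is chosen in Lemma~\ref{lem:sparse}. Note that $\gamma L\to0$ as $M\to\infty$.

Fix an ordinary cell with center $z$, and write $\sigma,W$ for the parameters of its layer. Its \emph{window} is $B(z,5W)\times(\tau^-,\tau^+]$, where $\tau^-=1/V(W)$ and $\tau^+=2\tau(\sigma/10)$. A greedy path $v_0,\dots,v_l$, not necessarily starting at $s$, is \emph{slow} if
\[
|x_0-z|\le W,\quad D_0\le D_s,\quad r_0\in[\sigma/2,2M\sigma],\quad r_i\le\min\{4Mr_0,D_i/100\}\ \text{ for all }i\le l .
\]
The cell is \emph{good} if the following conditions hold. Here ``points'' includes $s$, $t$ and the Poisson points after time $T$.
\begin{enumerate}
\item[(G0)] At most $M^{1/4}$ Poisson points lie in $B(z,5W)\times(0,\tau^-]$.
\item[(G1)] For all $y\in B(z,4W)$, $\rho\in[\sigma/10,W]$ and $\tau\le2\tau(\rho)$, the number of points in $B(y,\rho)\times(0,\tau)$ is within $\gamma M/4$ of $\tau V(\rho)$.
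\item[(G2)] For all $x\in B(z,3W)$ and $\rho\in[\sigma/5,W/2]$ with $100\rho\le D_x\le D_s$, some point of $B(x,(1-\gamma)\rho)\times(0,\tau(\rho))$ has progress at least $(1-2\gamma)\rho$ from $x$.
\item[(G3)] No slow path has $L$ hops.
\end{enumerate}

\begin{lemma}[Neighbors]\label{lem:nbr}
Assume (G1) and (G2). Let $v$ be a vertex in $B(z,3W)$ and let $\rho\in[\sigma/5,W/2]$.
\begin{enumerate}
\item[(i)] Every other vertex $u$ with $\min\{r_u,r_v\}\ge\rho$ and $|x_u-x_v|\le(1-\gamma)\rho$ is adjacent to $v$.
\item[(ii)] Every neighbor $u$ of $v$ with $\min\{r_u,r_v\}\le\rho$ has $|x_u-x_v|<(1+\gamma)\rho$.
\item[(iii)] If $r_*\le\rho\le r_v$ and $100\rho\le D_v\le D_s$, then $h(v)\ge(1-2\gamma)\rho$.
\item[(iv)] Let $\rho\ge\sigma$ and $100\max\{\rho,r_*\}\le D_v\le D_s$. If $r_v\ge\rho$, or if $v$ has an edge of length at least $\rho$, then $h(v)\ge(1-3\gamma)\rho$.
\end{enumerate}
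\end{lemma}

The next lemma is the step in which geometric progress forces a gain in age.

\begin{lemma}[Ascent]\label{lem:ascent}
For every $C_0$ there is $A=A(C_0,d)$ such that the following holds for large $M$. Given any configuration outside the window that satisfies (G0), the cell is bad with probability at most $M^{-C_0}$.
\end{lemma}

\begin{lemma}[Bad cells are sparse]\label{lem:sparse}
The constant $A$ can be chosen so that any $b$ distinct ordinary cells are all bad with probability at most $M^{-(7d+12)b}$.
\end{lemma}

\subsubsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
By Lemmas~\ref{lem:chains} and~\ref{lem:sparse} and Markov's inequality, the following hold with probability $1-O(M^{-2})$: no chain ends in layer $0$, $Y\le M^{-9}\log n$, and $Q_0(x_t)$ is good.

\emph{Main part:} For large $n$, Lemma~\ref{lem:traj} shows that the path comes within $400r_*$ of $x_t$ in at most $C\log n$ hops.

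\emph{End phase:} Let $r_*/3\le D_v<400r_*$. Consider the ball of radius $r_*/12$ whose center lies at distance $r_*/3$ from $x_v$ towards $x_t$. By (G1) it contains at least $12^{-d}M-\gamma M/4>0$ vertices. They are adjacent to $v$ by Lemma~\ref{lem:nbr}(i) with $\rho=r_*$, so $h(v)\ge r_*/4$. If $D_v<r_*/3$, the same lemma shows that $v$ equals $t$ or is adjacent to it. The end phase therefore takes at most $1601$ hops.

By Lemma~\ref{lem:poisson}, the failure probability in the $n$-vertex model is $O(M^{-2})+o(1)\le1/M$.
\end{proof}

\appendix

\section{Proofs for Section~\ref{sec:local}}\label{app:local}

\begin{proof}[Proof of Lemma~\ref{lem:nbr}]
(i) The younger endpoint has time at most $\tau(\rho)$. By (G1), it has at most $(1-\gamma)M+\gamma M/4<M$ older vertices within distance $(1-\gamma)\rho$.

(ii) Suppose that the edge has length $\ell\ge(1+\gamma)\rho$. The ball of radius $\ell$ around its younger endpoint contains a ball of radius $(1+\gamma)\rho$ whose center is within $(1+\gamma)\rho$ of $x_v$. By (G1), the smaller ball holds more than $M$ points before time $\tau(\rho)$. They are all older than the younger endpoint, which contradicts the edge rule.

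(iii) The point given by (G2) is a vertex because $\tau(\rho)\le T$. It is adjacent to $v$ by (i).

(iv) In both cases $r_v\ge\rho/(1+\gamma)$, by (ii). Apply (iii) with radius $\max\{\rho/(1+\gamma),r_*\}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ascent}]
Let $\mathcal A$ be the event that (G1) and (G2) hold. Round centers, radii and times to grids of polynomial size in $M$. Each set in (G1) then lies between two of $M^C$ fixed sets whose measures differ by at most $1$. By Lemma~\ref{lem:geo}(i), each set in (G2) contains one of $M^C$ fixed subsets of the window of measure at least $c\gamma^{(d+1)/2}M$. The points before $\tau^-$, together with $s$ and $t$, change the counts by $O(M^{1/4})=o(\gamma M)$. Chernoff bounds and \eqref{eq:gamma} give
\begin{equation}\label{eq:A}
\Prob[\mathcal A^c]\le\exp(-M^c).
\end{equation}
This remains true if one more fixed vertex is added.

On $\mathcal A$, Lemma~\ref{lem:nbr}(ii),(iii) and induction show the following. A slow path with at most $L$ hops stays in $B(z,2W)$, and the hop out of each of its vertices satisfies
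\begin{equation}\label{eq:hop}
(1-2\gamma)r_i\le h_i\le\ell_i\le(1+\gamma)r_i,\qquad r_{i+1}\ge(1-3\gamma)r_i .
\end{equation}
In particular $r_i\ge0.9r_l$ for $l\le i$. None of these hops ends in $s$ or $t$.

Call hop $i$ an \emph{ascent} if $\tau_{i+1}<\tau_i$, and a \emph{leap} if $\tau_{i+1}\le\tau_i/2$. A leap multiplies the range by at least $2^{1/d}$. So on $\mathcal A$ a slow path with $L$ hops has at most $d\log_2(8M)$ leaps.

We first show that, on $\mathcal A$ and outside an event of probability $M^{-C_0}/3$, every slow path with $L$ hops has at least $c_1L$ ascents. Here $c_1=c_1(C_0,d)>0$ and $A$ is large. We then show that so many ascents with so few leaps are unlikely.

\medskip\emph{Ascents for $d\ge2$:} If hop $i$ is not an ascent, then by \eqref{eq:hop} and Lemma~\ref{lem:geo}(i) it ends in a region of volume $O(\gamma^{(d+1)/2}r_i^d)$, at a time in $(\tau_i,(1+C\gamma)\tau_i]$. By \eqref{eq:gamma} this set has measure at most $CM^{-1/(2d+5)}$. The window has measure at most $M^C$. By Mecke's formula, the expected number of sequences of $k$ consecutive such hops is at most $M^C(CM^{-1/(2d+5)})^k$. For a suitable $k=k(C_0,d)$ this is below $M^{-C_0}/3$, and we take $c_1=1/(2k)$.

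\medskip\emph{Ascents for $d=1$:} A slow path stays on one side of $x_t$. Use the coordinate $y=-D$ on that side, so that the path moves to the right and $d\mu=\frac12\,dy\,d\tau$. There are at most $3\log_2M$ scales $\rho=2^k\sigma/2\le8M^2\sigma$ with $k\ge0$. For each of them, divide the axis into \emph{$\rho$-blocks} $[y_0,y_0+100\rho)$ with $y_0\in100\rho\mathbb Z$.

Consider a block inside $B(z,5W)$, and let $K\ge1$ be a constant. On the product of the block with $(\tau^-,2M/\rho]$, put
\[
d\tilde\mu=(1+g)\,d\mu,\qquad g(y)=\frac{40K(y-y_0)}{\rho\sqrt M}.
\]
Call the block a \emph{ramp} if every rectangle $R=(y,y')\times(\tau^-,\tau)$ in this product contains $\tilde\mu(R)\pm K\sqrt M$ Poisson points.

For large $M$, the total mass of $\tilde\mu$ is at most $200M$. The two-parameter Doob inequality \cite{C70} bounds the second moment of the largest deviation over corner rectangles by $16$ times the total mass. So for an absolute constant $K$, a Poisson process of intensity $\tilde\mu$ produces a ramp with probability at least $1/2$. Its likelihood ratio with respect to intensity $\mu$ has second moment $\exp(\int g^2d\mu)=O(1)$. By Cauchy--Schwarz, a block is a ramp with probability at least an absolute constant $c_0>0$.

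We claim that a hop from $v$ to $w$ of a slow path is an ascent if $r_v\in[0.9\rho,2\rho]$ and $v$ lies in the middle half of a $\rho$-block that is a ramp. Suppose instead that $w$ is younger, and let $\ell\ge\rho/2$ be the length of the hop. Then $B(x_w,\ell)\times(\tau^-,\tau_v)$ has fewer than $M$ points, and its $\mu$-measure is $(1+o(1))M$ as $M\to\infty$. Moving the center from $x_w$ to $x_v$ lowers its $\tilde\mu$-measure by at least $19K\sqrt M$. Enlarging the radius to $\ell'=(1+4K/\sqrt M)\ell$ raises it by at most $5K\sqrt M$. Hence the number of vertices older than $v$ in $B(x_v,\ell')$ is at most
\[
M+(2+5-19)K\sqrt M+O(M^{1/4})<M,
\]
and all of them are neighbors of $v$. The part of this set to the right of $x_w$ has $\tilde\mu$-measure $(2+o(1))K\sqrt M$, so it contains a vertex. This contradicts the greedy choice of $w$ and proves the claim.

Now assign hop $i$ of a slow path to the scale $\rho$ with $\max_{l\le i}r_l\in[\rho,2\rho)$. These hops have $r_i\in[0.9\rho,2\rho]$ and length in $[\rho/2,3\rho]$. If there are $l_\rho$ of them, they traverse at least $l_\rho/200-2$ whole $\rho$-blocks. For large $A$, a slow path with $L$ hops thus traverses a family of at least $L/400$ disjoint blocks, and each ramp in the family supplies an ascent.

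Blocks of different scales are nested. So the family is determined by the block of the smallest scale containing $x_0$, and by the number of block boundaries crossed at each scale. These numbers sum to at most $L$. There are therefore at most $M^{C\log A}$ possible families. Disjoint blocks are independent, so a given family has fewer than $c_0L/800$ ramps with probability at most $M^{-cA}$. For large $A$, a union bound gives the assertion with $c_1=c_0/800$.

\medskip\emph{Halving one insertion time:} Suppose that $\mathcal A$ holds, that $v_0,\dots,v_i$ is slow with $i<L$, and that the hop to $w=v_{i+1}$ is an ascent. We claim that the greedy path from $v_0$ still begins with $v_0,\dots,v_i,w$ after $\tau_w$ is halved.

Between vertices other than $w$, the change can only delete edges. An edge can be deleted only if its younger endpoint was older than $w$, and is closer to $w$ than to its other endpoint. The first condition fails for $v_{i-1}v_i$, because $\tau_i>\tau_w$. The second fails for $v_lv_{l+1}$ with $l\le i-2$, because by \eqref{eq:hop} both endpoints are at distance at least $h_{l+1}+h_{l+2}>\ell_l$ from $w$. The edge $v_iw$ remains, since the set of vertices older than $v_i$ is unchanged.

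Finally, $w$ does not become adjacent to any $v_l$ with $l<i$. Their distance is at least $h_l+h_{l+1}>(1+\gamma)r_l$, and Lemma~\ref{lem:nbr}(ii) still applies because its proof uses only lower bounds on counts. This proves the claim.

\medskip\emph{Ascents produce leaps:} Fix a starting vertex $v_0$, which is either $s$ or a point added to the window. Call an ascent \emph{plain} if it is not a leap. Give weight $5/4$ to plain ascents, $1/2$ to leaps, and $1$ to other hops. Let $Z_i$ be the product of the weights of the first $i$ hops if $v_0,\dots,v_i$ exists and is slow, and $0$ otherwise.

Apply Mecke's formula to $v_{i+1}$ and substitute $\tau\mapsto\tau/2$ in its time. For a plain ascent, both the old and the new point lie in the window, because $\tau_i\ge M\tau^-$. By the preceding claim, the substitution preserves $Z_i$ and turns the hop into a leap. Hence
\[
\E[Z_i;\ \text{hop $i$ is a leap}]\ \ge\ \tfrac12\,\E[Z_i;\ \text{hop $i$ is plain},\ \mathcal A].
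\]
It follows that $\E Z_{i+1}\le\E Z_i+2^L\Prob[\mathcal A^c]$, and so $\E Z_L\le2$ by \eqref{eq:A}. A slow path with $c_1L$ ascents and at most $d\log_2(8M)$ leaps has $Z_L\ge M^{c_1A\log(5/4)-C}$. Apply Markov's inequality and sum over $v_0$ by Mecke's formula. For large $A$, such a path exists with probability at most $M^{-C_0}/3$. Together with \eqref{eq:A} and the bound on ascents, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Whether a cell is bad depends only on the points in $B(z,5W)\times(0,\tau^+]$. This is clear for (G0)--(G2). If these hold, \eqref{eq:hop} confines the possible next vertices of a slow path to this set, along with the counts that decide their adjacency.

Choose $b'\ge cb$ of the cells such that their layers are congruent modulo $5$, and cells of the same layer have disjoint balls $B(z,5W)$. If all are bad, then at least half of them are bad while satisfying (G0), or at least half violate (G0). Fix a set of $k\ge b'/2$ chosen cells.

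\emph{Bad cells satisfying (G0):} Order the cells from the highest layer to the lowest. The time $\tau^+$ of layer $j+5$ is smaller than the time $\tau^-$ of layer $j$. So the status of all previous cells is determined outside the window of the current cell. By Lemma~\ref{lem:ascent}, all $k$ cells are of this kind with probability at most $M^{-C_0k}$.

\emph{Cells violating (G0):} Let $F$ be the sum of the indicators of the $k$ sets in (G0). Each set has measure at most $5^d$, and a point lies in at most one set per layer. Consider the points that lie in $i$ of the sets, with a given set belonging to the lowest layer among them. These points have measure at most $5^dM^{-5(i-1)}$. Thus $\int(e^F-1)\,d\mu\le Ck$. By the exponential Markov inequality, all $k$ cells violate (G0) with probability at most $\exp((C-M^{1/4})k)\le M^{-C_0k}$.

The total probability is at most $2^{b'+1}M^{-C_0b'/2}$. It remains to take $C_0=C_0(d)$ large.
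\end{proof}

\section{The Layer Argument for Theorem~\ref{thm:main}}\label{app:layers}

\subsection{Counting chains}

\begin{proof}[Proof of Lemma~\ref{lem:chains}]
We use a Peierls-type count. Consider a chain with layers $j_1,\dots,j_b$. Let $\zeta_k$ be the distance from its $k$-th center to $\{x_s,x_t\}$, divided by $\sigma_{j_k+10}$. Then $\zeta_1\le2$, and for $k\ge2$ we have
\[
2<\zeta_k\le1+M^{j_{k-1}-j_k}\zeta_{k-1},\qquad\text{hence}\qquad\zeta_k\le2M^{j_{k-1}-j_k}\zeta_{k-1}.
\]
Multiplying these inequalities gives $j_b-j_1\le b$. Every increment $j_k-j_{k-1}$ is at least $-3$, so there are at most $2^{5b}$ layer sequences with given $j_1$ and $b$. Given the layers, each successive cell can be chosen in at most $CM^{7d}$ ways.

By Lemma~\ref{lem:sparse}, the expected number of chains with given $j_1$ and $b$ is at most $(CM^{-12})^b$. There are at most $\log n$ layers, and a chain that ends in layer $0$ has $j_1\le3b$. Summing gives both bounds.
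\end{proof}

\subsection{The trajectory lemma}

\begin{proof}[Proof of Lemma~\ref{lem:traj}]
Let $v_0=s,v_1,\dots$ be the greedy path, and let $k$ be the first index with $D_k<400r_*$ or $h_k<\sigma_0$. Call hop $i<k$ \emph{near} if $h_i\ge D_i/200$. Otherwise call it \emph{normal} if $Q_{\lev(h_i)}(x_i)$ is good, and \emph{faulty} if that cell is bad.

\medskip\emph{Runs of normal hops:} For a normal hop, Lemma~\ref{lem:nbr}(ii),(iv) give
\[
r_i,\ r_{i+1}\ge\frac{h_i}{1+\gamma},\qquad r_i\le\frac{h_i}{1-3\gamma},\qquad\ell_i\le2h_i .
\]
So consecutive normal hops have $h_{i+1}\ge(1-4\gamma)h_i$. If hops $i,\dots,i+L$ are normal, then (G3) gives $r_l>4Mr_i$ for some $l\in[i,i+L]$, and hence $h_{i+L}\ge Mh_i$. For any run $a,\dots,b$ of normal hops we obtain
\begin{equation}\label{eq:run}
h_b\ge\tfrac12M^{\lfloor(b-a)/L\rfloor}h_a,\qquad|x_a-x_{b+1}|\le8Lh_b\le Mh_b .
\end{equation}

\medskip\emph{The bad cells that affect the path end chains:} Let $i\le k$ and $D_i\ge400r_*$. We \emph{mark} the pair $(i,j)$ if $j=\lev(h_i)$ and $Q_j(x_i)$ is bad, or if $i\ge1$ and
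\begin{equation}\label{eq:mark}
2h_i<\sigma_j\le\min\{\ell_{i-1},D_i/100\}.
\end{equation}
In the second case $Q_j(x_i)$ is also bad, by Lemma~\ref{lem:nbr}(iv). In both cases $h_i<\sigma_{j+1}$. We claim that if the cell $Q=Q_j(x_i)$ of a marked pair is ordinary, then a chain ends in it.

This is clear if $Q$ is anchored. Otherwise $x_i$ is at distance at least $\sigma_{j+10}$ from both $x_s$ and $x_t$. In particular $i\ge1$, and all layers up to $j+3$ consist of ordinary cells. We find a marked \emph{predecessor} as follows.

If $\ell_{i-1}\ge\sigma_{j+2}$, the predecessor is $(i,j+2)$. Otherwise let $a\le i$ be minimal such that hops $a,\dots,i-1$ are normal. By \eqref{eq:run}, or trivially if $a=i$, we have $h_a<2\sigma_{j+2}$ and $|x_a-x_i|\le\sigma_{j+3}$. So $a\ge1$, and there are two cases.
\begin{itemize}
\item If $\ell_{a-1}\ge\sigma_{j+3}$, the predecessor is $(a,j+3)$.
\item If $\ell_{a-1}<\sigma_{j+3}$, then hop $a-1$ is not near, so it is faulty. The predecessor is $(a-1,\lev(h_{a-1}))$.
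\end{itemize}
In each case $Q$ follows the cell of the predecessor. A predecessor has a smaller index, or the same index and a higher layer. Iterating therefore leads to an anchored cell. Erasing loops gives a chain, which proves the claim.

Suppose that $D_k\ge400r_*$. Then $h_k<\sigma_0$, so $Q_0(x_k)$ is bad by Lemma~\ref{lem:nbr}(iii) with $\rho=r_*$. By the claim, a chain ends in layer $0$, contrary to the assumption. Hence $D_k<400r_*$, and it remains to bound $k$.

\medskip\emph{Near and faulty hops:} There are at most $C\log n$ near hops. Since $D_i$ decreases, a cell of layer $j$ contains at most $M^7$ path vertices $v_i$ with $h_i\ge\sigma_j$, and at most $M^7$ with $h_{i-1}\ge\sigma_j$. Put $Y'=M^7(Y+7)$. By the claim, there are at most $Y'$ faulty hops.

Suppose that hop $i-1$ is near and hop $i$ is not, and put $\rho=D_i/199\le h_{i-1}$. By Lemma~\ref{lem:nbr}(iv), the cell $Q_{\lev(\rho)}(x_i)$ is bad. If it is ordinary, it is anchored. So there are at most $Y'$ such indices $i$. It follows that there are at most $2Y'+1$ maximal runs of normal hops.

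\medskip\emph{Normal hops:} For $i<k$ put $\psi_i=\max\{0,\log(D_i/(200h_i))\}$. Then $\psi_0\le\log n$, and $\psi_i=0$ for near hops. By \eqref{eq:run}, $\psi$ falls by at least $(l/L-2)\log M$ along a run of $l$ normal hops.

Outside these runs, $\psi_i>\psi_{i-1}$ is possible only if hop $i$ is faulty or begins a maximal run. There are at most $3Y'$ such indices $i\ge1$. For each of them,
\[
\psi_i-\psi_{i-1}\le\log\frac{\min\{h_{i-1},D_i/100\}}{h_i}\le(n_i+2)\log M,
\]
where $n_i$ counts the $j$ with $2h_i<\sigma_j\le\min\{h_{i-1},D_i/100\}$. These pairs $(i,j)$ satisfy \eqref{eq:mark}, so $\sum_in_i\le Y'$.

Since $\psi\ge0$, the number of normal hops is at most $L(\log n/\log M+CY')$. As $L\le C\log M$, this is at most $C\log n+CM^8(Y+1)$.
\end{proof}

\subsection{The lower bound and the degrees}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We prove the first part in $G_T$ and apply Lemma~\ref{lem:poisson}. A.a.s.\ $r_s\le n^{-1/(2d)}$. Consider the annuli $B(x_s,M^3R)\setminus B(x_s,R)$ for $R=M^{3k}n^{-1/(2d)}\le M^{-10}$ with $k\ge0$. They are disjoint, they separate $s$ from $t$, and there are at least $c\log n/\log M$ of them.

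Put $\rho=M^3R/10$. Suppose that $Q_{\lev(\rho)}(x_s)$ is good and an edge jumps over the annulus. By Lemma~\ref{lem:nbr}(ii), its inner endpoint has range greater than $\rho$. The expected number of such vertices in $B(x_s,R)$ is $MV(R)/V(\rho)\le10M^{-2}$. So each annulus is jumped over with probability $O(M^{-2})$. By Markov's inequality, with probability $1-O(M^{-2})$ every path from $s$ to $t$ has a vertex in at least half of the annuli.

For the degrees we use the standard cone argument in the $n$-vertex model. Partition the directions at $v$ into $C$ cones of angular diameter at most $\pi/4$. If $u$ and $w$ lie in one cone and $w$ is closer to $v$ than $u$ is, then $|x_u-x_w|<|x_u-x_v|$. So a younger neighbor of $v$ is, when it arrives, among the $M$ vertices of its cone closest to $v$. For the $i$-th vertex of the cone this has probability $\min\{1,M/i\}$, independently over $i$. Chernoff and union bounds finish the proof.
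\end{proof}

\section{Proof of Theorem~\ref{thm:threshold}}\label{app:high}

We work in $G_T$, and constants now depend only on $\lambda$. The assumptions give $\log n=e^{o(d)}$ and $(\log n)^d=n^{o(1)}$. A.a.s.\ $1\le D_s\le2$ and $\tau_s\ge T/\log n$. We fix such $s$ and $t$, and follow paths only within distance $2$ of $x_t$. Put
\[
\beta=\sqrt{1-\lambda^{-2}},\qquad\delta=M^{-1/3},\qquad\Lambda=\log d,
\]
and let $\eta\to0$ sufficiently slowly. Call $v$ \emph{remote} if $D_v\ge\Lambda r_v$. Define
\[
N^\pm(v)=\{(y,\tau):\ \tau\le T,\ \max\{\tau,\tau_v\}V(|y-x_v|)\le(1\pm\delta)M\}.
\]

A point at distance $\ell\le2D_v/\Lambda$ from $x_v$, at angle $\phi$ to the direction of $x_t$, has progress $\ell(\cos\phi+O(1/\Lambda))$. By the usual estimate for spherical caps, the fraction of directions with progress at least $\chi\ell$ is
\begin{equation}\label{eq:cap}
(1-\chi^2)^{d/2}e^{o(d)},
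\end{equation}
uniformly for $\chi$ in compact subsets of $(0,1)$. At $\chi=\beta$ this equals $e^{o(d)}/M$.

\subsection{Neighbors in high dimension}

\begin{lemma}\label{lem:regular}
The following event $\mathcal R$ holds a.a.s.
\begin{enumerate}
\item[(R1)] Every vertex $v$ is adjacent to all other vertices in $N^-(v)$, and to none outside $N^+(v)$.
\item[(R2)] If $\Lambda r_*\le D_v\le2$, then $h(v)\ge(\beta-\eta)\rho_v$, where $\rho_v=\min\{r_v,D_v/\Lambda\}$.
\item[(R3)] If $\lambda>\sqrt2$, every $v\ne t$ is adjacent to $t$ or has $h(v)\ge cr_*$.
\end{enumerate}
\end{lemma}
\begin{proof}
By a Chernoff bound, (R1) fails for a given pair with probability at most $\exp(-c\delta^2M)=n^{-\omega(1)}$.

For (R2), consider the points $(y,\tau)$ with $\tau\le\tau(\rho_v)$, $V(|y-x_v|)\le(1-\delta)V(\rho_v)$ and progress at least $(\beta-\eta)\rho_v$. They lie in $N^-(v)$. By \eqref{eq:cap} their measure is at least $e^{c\eta d-o(d)}\ge\log^2n$.

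For (R3) we use the cap geometry familiar from \cite{L18,PS20}. Fix constants $1/\lambda<a<b<1/\sqrt2$. If $D_v\le br_*$, then $t\in N^-(v)$. Otherwise take the ball of radius $ar_*$ centered at distance $br_*$ from $x_v$ towards $x_t$. Its half facing $v$ lies within $\sqrt{a^2+b^2}\,r_*$ of $x_v$. So the vertices in this half belong to $N^-(v)$ and have progress at least $(b-a)r_*$. Their expected number is at least $Ma^d/2\ge\log^2n$.

Each of these sets is empty with probability $n^{-\omega(1)}$. A union bound by Mecke's formula completes the proof.
\end{proof}

By (R1), the hop in (R2) ends at a vertex $w$ with
\begin{equation}\label{eq:next}
r_w\ge(\beta-o(1))\rho_v .
\end{equation}

\subsection{The distribution of one hop}

For remote $v$, and $w$ with progress $h=D_v-D_w$, let $U(v,w)$ be the part of $N^-(v)$ with progress in $(h,h+\beta^2r_v/2)$. For a nonnegative function $\Phi$, put
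\[
\mathcal K\Phi(v)=\int_{w\in N^+(v),\ h\ge(\beta-\eta)r_v}e^{-\mu(U(v,w))}\,\Phi(w)\,d\mu(w).
\]
Put $\mathcal K\Phi(v)=0$ if $v$ is not remote.

On $\mathcal R$, a greedy hop from a remote vertex $v$ ends at a Poisson point $w$ in this domain, and $U(v,w)$ is empty. Along any sequence of steps in these domains, \eqref{eq:next} gives $h_{i+1}\ge\beta^2r_i/2$. So the sets $U(v_i,v_{i+1})$ lie in disjoint shells around $x_t$. For the greedy path from $s$, or from an added point $v_0$, Mecke's formula gives
\begin{equation}\label{eq:moment}
\E[\Phi(v_k);\ \mathcal R,\ v_0,\dots,v_{k-1}\text{ remote}]\le\mathcal K^k\Phi(v_0).
\end{equation}

Let $\Phi_\theta(v)=(\tau_v/T)^\theta$, $\nu=(\lambda^2-2)/(\lambda^2-1)$, and
\[
m(\theta)=\frac{\lambda^2-1}{(1+\theta)(\lambda^2-1-\theta)}=1-\nu\theta+O(\theta^2).
\]

\begin{lemma}\label{lem:kernel}
For every sufficiently small fixed $\theta>0$, uniformly in $v$,
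\[
\mathcal K1\le1+e^{-cd},\qquad\mathcal K\Phi_\theta\le(m(\theta)+o(1))\Phi_\theta,\qquad\mathcal K\Phi_{-\theta}\le(m(-\theta)+o(1))\Phi_{-\theta}+3d .
\]
\end{lemma}
\begin{proof}
Let $v$ be remote, and write $r=r_v$ and $u=\tau_w/\tau_v$. All relevant points $w$ are at distance $\ell\ge\beta r/2$ from $x_v$.

\emph{Negligible parts:} Over a position at distance $\ell$, the set $N^\pm(v)$ is empty or consists of the times up to $\min\{T,(1\pm\delta)M/V(\ell)\}$. Integrate this against $dV(\ell)$ over $\ell\ge\beta r/2$. This part of $N^+(v)$ has measure $O(dM)$, and this part of $N^+(v)\setminus N^-(v)$ has measure $O(\delta dM)$. By \eqref{eq:cap}:
\begin{enumerate}
\item[(a)] the part of $N^+(v)\setminus N^-(v)$ with progress at least $(\beta-\eta)r$ has measure at most $\delta e^{o(d)}$;
\item[(b)] the part of $N^+(v)$ with progress at least $(\beta+\eta)r$ has measure $o(1)$;
\item[(c)] the part of $N^+(v)$ with progress at least $(\beta+\beta^2/4)r$ has measure at most $e^{-cd}$.
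\end{enumerate}
In (a) we have $u\le2(2/\beta)^d$, and $u$ is uniform on the portion with $u<1$. So for small $\theta$, this part contributes at most $e^{-cd}$ to the integrals of $1$, $u^\theta$ and $u^{-\theta}$.

\emph{The progress:} Let $F(h)$ be the measure of the part of $N^-(v)$ with progress above $h$. By (c), $\mu(U(v,w))\ge F(h)-e^{-cd}$. Moreover $\int_{N^-(v)}e^{-F(h)}\,d\mu\le\int_0^\infty e^{-F}dF=1$. After decreasing $c$, this gives the first bound.

\emph{The time, given the progress:} Define $\rho(u)$ by $\max\{u,1\}\tau_vV(\rho(u))=(1-\delta)M$. Given $h$, the density of $u\in(0,T/\tau_v]$ in $N^-(v)$ is proportional to
\[
g(u)=f(\rho(u),h)/f(\rho(1),h),
\]
which equals $1$ for $u\le1$. For $u>1$ put $y=\rho(u)^2/\rho(1)^2$ and $\chi=h/\rho(1)\ge\beta-\eta$. Then $y=u^{-(2+o(1))/d}$. If $y\le\chi^2$, then $g(u)=0$. Otherwise Lemma~\ref{lem:geo}(ii) and Bernoulli's inequality give
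\[
g(u)=\Big(1-\frac{1-y}{1-\chi^2}\Big)^{(1+o(1))d/2}\le u^{-(1+o(1))/(1-\chi^2)}\le u^{-\lambda^2+o(1)} .
\]
So the conditional means of $u^{\pm\theta}$ are bounded, and by (b) we may assume $\chi=\beta+o(1)$. The first equality then gives $g(u)\to u^{-\lambda^2}$ for each fixed $u>1$.

Without the cutoff $T/\tau_v$, dominated convergence shows that the means of $u^{\pm\theta}$ tend to $m(\pm\theta)$. The cutoff can only lower the mean of $u^\theta$, which gives the second bound. If $\tau_v\le T/d$, it changes the mean of $u^{-\theta}$ by $o(1)$. If $\tau_v>T/d$, that mean is at most $1/(1-\theta)\le2$, and $\Phi_{-\theta}(v)\le d$. This gives the third bound.
\end{proof}

\subsection{Counting the hops}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
All hop counts below are $n^{o(1)}$, so Lemma~\ref{lem:poisson} transfers the conclusions to the $n$-vertex model. We work on $\mathcal R$ and use $\log T=(1+o(1))\log n$. In the first three steps, $\lambda>\sqrt2$.

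\medskip\emph{First phase:} Remote vertices have $\tau_v\ge1$. By \eqref{eq:moment} and Lemma~\ref{lem:kernel}, the vertices $s=v_0,\dots,v_k$ are all remote with probability at most $T^\theta(m(\theta)+o(1))^k$. Fix $\eps>0$ and take $k=\lceil(1/\nu+\eps)\log n\rceil$. For small $\theta$ this probability tends to $0$.

\medskip\emph{Second phase:} We show that a.a.s.\ $D_v/r_v\le d^{2/3}$ from the first non-remote vertex onwards. Once $D_v<\Lambda r_*$, no later vertex is remote. By \eqref{eq:next}, any later run of remote vertices therefore begins at a Poisson point with $\Lambda\le D_v/r_v\le2\Lambda/\beta$. The set of such points has measure at most
\[
\int_1^T(2\Lambda/\beta)^d\,\frac M\tau\,d\tau\le(C\log d)^d .
\]
If the run reaches $D_v/r_v>d^{2/3}$, its range has shrunk by a factor of at least $\sqrt d$. Its insertion time has then grown by a factor of at least $d^{d/4}$. By \eqref{eq:moment}, the expected number of such runs is at most
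\[
(C\log d)^d\,d^{-\theta d/4}\sum_{k\ge0}(m(\theta)+o(1))^k=o(1).
\]
By (R2), each hop now reduces $D_v$ by a fraction of at least $\beta d^{-2/3}/2$, until $D_v<\Lambda r_*$. This takes $O(d^{2/3}\log(2/r_*))=O(d^{-1/3}\log n)$ hops.

\medskip\emph{End phase:} By (R3), the path reaches $t$ after $O(\Lambda)=o(\log n)$ further hops. This proves success and the upper bound in (i).

\medskip\emph{Lower bounds:} Let $\lambda>1$ be arbitrary. Let $\Lambda\le k\le e^{cd}$, with $c$ from Lemma~\ref{lem:kernel}, and suppose that routing succeeds within $k$ hops. Let $v_i$ be the first vertex that is not remote or has $\ell_i\ge1/(2k)$. Then $i<k$ and $D_i\ge1/2$. In both cases, using (R1) in the second,
\[
\tau_i\le\frac{2M}{V(1/(2k))}\le(Ck)^d .
\]
Put $\bar m=\max\{1,m(-\theta)+o(1)\}$. Iterating Lemma~\ref{lem:kernel} and using $(1+e^{-cd})^k\le3$, we get
\[
\mathcal K^i\Phi_{-\theta}(s)\le\bar m^k(\log n+9dk)\qquad\text{for all }i\le k .
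\]
By \eqref{eq:moment} and Markov's inequality, routing succeeds within $k$ hops with probability at most
\[
o(1)+n^{o(1)}\,(k^d/n)^\theta\,\bar m^k .
\]

If $\lambda>\sqrt2$, take $k=\lfloor(1/\nu-\eps)\log n\rfloor$ for small $\eps>0$. Then $k^d=n^{o(1)}$, and the second term is $n^{-\eps\nu\theta+O(\theta^2)+o(1)}$. It tends to $0$ for small $\theta$, which completes (i).

If $\lambda<\sqrt2$, then $\nu<0$, so $\bar m=1$ for small $\theta$ and large $n$. For $k=\lfloor\min\{e^{cd},n^{1/(2d)}\}\rfloor$ the second term is at most $n^{-\theta/2+o(1)}$. This proves (ii).
\end{proof}

\end{document}
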